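\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\Tr}{{\rm Tr}}

\title{Random Tur\'an numbers of linear even cycles in triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges of the random $r$-uniform hypergraph $G_{n,p}^{(r)}$ can be kept without keeping a linear cycle $C_{2\ell}^{(r)}$? For $r\geq 4$ the answer is known up to polylogarithmic factors, and Mubayi and Yepremyan conjectured that the same formula holds for $C_4^{(3)}$. We disprove their conjecture. At $p=n^{-2/3}$, for instance, one can keep $\Omega(n^{15/11})$ edges rather than $n^{4/3+o(1)}$. Our construction meets an upper bound of Nie at $p=n^{-5/8}$, which shows that this is the point at which stars become essentially optimal.

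For $r=3$ and every $\ell\geq 3$ we improve the best known upper bound throughout the range where it was not known to be tight, and we determine the order of magnitude on a new interval of values of $p$. The new bound is sharp if there are hypergraphs of large girth and large uniformity that nearly attain the Moore bound.
\end{abstract}

\section{Introduction}

For $r$-uniform hypergraphs ($r$-graphs) $G$ and $H$, let $\ex(G,H)$ denote the largest number of edges in a subgraph of $G$ that contains no copy of $H$. Taking $G$ to be complete gives the classical Tur\'an number of $H$. We are concerned with the case where $G$ is the random $r$-graph $G_{n,p}^{(r)}$, in which each $r$-subset of $[n]$ is an edge with probability $p=p(n)$, independently of the others. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$, and $f\ll g$ means $f/g\to 0$.

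When $H$ is not $r$-partite, $\ex(G_{n,p}^{(r)},H)$ is described by theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{S}. Much less is known for $r$-partite $H$. For the graph cycle $C_{2\ell}$, work of Haxell, Kohayakawa and \L uczak~\cite{HKL} and of Kohayakawa, Kreuter and Steger~\cite{KKS} was followed by an upper bound of Morris and Saxton~\cite{MS}, which is essentially sharp if there are graphs with girth greater than $2\ell$ and $\Omega(n^{1+1/\ell})$ edges.

The \emph{linear cycle} $C_k^{(r)}$ arises from $C_k$ by inserting $r-2$ private vertices into every edge. Mubayi and Yepremyan~\cite{MY} proved that for $r\geq 3$ and $p\geq n^{-(r-2)}$, a.a.s.
$$\ex(G_{n,p}^{(r)},C_{2\ell}^{(r)})\leq n^{o(1)}\max\left\{p^{\frac{1}{2\ell-1}}n^{1+\frac{r-1}{2\ell-1}},\; pn^{r-1}\right\}.$$
They also observed that random deletion and a star give, for $p\geq n^{-(r-1)+\frac1{2\ell-1}}$, the lower bound
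\begin{equation}\label{eq:simple}
\ex(G_{n,p}^{(r)},C_{2\ell}^{(r)})\geq n^{-o(1)}\max\left\{n^{1+\frac{1}{2\ell-1}},\; pn^{r-1}\right\}.
\end{equation}
Later Mubayi and Yepremyan~\cite{MY2} and, independently, Nie~\cite{Nie} showed that (\ref{eq:simple}) is the truth for all $r\geq 4$. This leaves $r=3$, where the best upper bound is due to Nie.

\begin{theorem}[\cite{Nie}]\label{thm:nie}
For every $\ell\geq 2$, a.a.s.
$$\ex(G_{n,p}^{(3)},C_{2\ell}^{(3)})\leq n^{o(1)}\max\left\{n^{1+\frac{1}{2\ell-1}},\; p^{\frac{2(\ell-1)}{\ell(4\ell-3)}}n^{1+\frac1\ell},\; pn^{2}\right\}.$$
\end{theorem}

For $\ell=2$ the middle term is $p^{1/5}n^{3/2}$, and it is the largest of the three when $n^{-5/6}\leq p\leq n^{-5/8}$. Mubayi and Yepremyan predicted that no middle term is needed.

\begin{conjecture}[\cite{MY,MY2}]\label{conj:MY}
A.a.s. $\ex(G_{n,p}^{(3)},C_4^{(3)})$ equals $n^{4/3+o(1)}$ if $n^{-5/3}\ll p\ll n^{-2/3}$, and is $\Theta(pn^2)$ for larger $p$.
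\end{conjecture}

There was good evidence for this. Nie and Spiro~\cite{NS} proved the analogous statement for the expansions of $K_{2,t}$ for every $t\geq 3$, leaving only $K_{2,2}=C_4$. They asked which Sidorenko graphs behave in this way in every uniformity in which the Tur\'an number of the expansion has order $n^{r-1}$, and noted in~\cite{NS2} that no negative answer was known.

In this paper we show that Conjecture~\ref{conj:MY} is false, so $C_4$ is a negative answer to their question. We also improve Theorem~\ref{thm:nie} for every $\ell\geq 3$. The two results come from the same structure, a blow-up of a $3$-graph whose shadow has many triangles but few other short cycles.

\section{Main results}

We begin with the counterexample.

\begin{theorem}\label{thm:lower}
If $n^{-7/9}\leq p\leq n^{-5/8}$, then a.a.s.
$$\ex(G_{n,p}^{(3)},C_4^{(3)})=\Omega\left(p^{3/11}n^{17/11}\right).$$
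\end{theorem}

This exceeds $\max\{n^{4/3},pn^2\}$ by a power of $n$ whenever $p=n^{-x}$ with $5/8<x<7/9$. At $p=n^{-2/3}$ it gives $\Omega(n^{15/11})$, and at $p=n^{-5/8}$ it agrees with the middle term of Theorem~\ref{thm:nie}. Our second result is the upper bound.

\begin{theorem}\label{thm:upper}
For every $\ell\geq 2$ there is a constant $C$ such that for all $p$, a.a.s.
$$\ex(G_{n,p}^{(3)},C_{2\ell}^{(3)})\leq(\log n)^C\max\left\{n^{1+\frac{1}{2\ell-1}},\; p^{\frac{1}{3\ell-1}}n^{1+\frac{5}{6\ell-2}},\; pn^{2}\right\}.$$
If $p\geq n^{-1+\frac{3}{6\ell-4}}(\log n)^C$, then a.a.s. $\ex(G_{n,p}^{(3)},C_{2\ell}^{(3)})=O(pn^2)$.
\end{theorem}

The middle terms of Theorems~\ref{thm:nie} and~\ref{thm:upper} both equal $n^{1+\frac1{2\ell-1}}$ at $p=n^{-1+\frac1{4\ell-2}}$, and their exponents of $p$ differ by
$$\frac{2(\ell-1)}{\ell(4\ell-3)}-\frac1{3\ell-1}=\frac{(2\ell-1)(\ell-2)}{\ell(4\ell-3)(3\ell-1)}.$$
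So for $\ell=2$ we recover Nie's bound, and for $\ell\geq3$ we improve it wherever its middle term dominates. For example, the order of magnitude $pn^2$ for $C_6^{(3)}$ was known for $p\geq n^{-1+5/23+o(1)}$ and now holds for $p\geq n^{-1+3/14+o(1)}$.

\begin{corollary}\label{cor:main}
For every $\ell\geq2$ there is a constant $C$ such that a.a.s.
$$\ex(G_{n,p}^{(3)},C_{2\ell}^{(3)})=\begin{cases}
\Theta(pn^3), & \mbox{if } n^{-3}\ll p\ll n^{-2+\frac1{2\ell-1}},\\
n^{1+\frac1{2\ell-1}+o(1)}, & \mbox{if } n^{-2+\frac1{2\ell-1}}\leq p\leq n^{-1+\frac1{4\ell-2}},\\
\Theta(pn^2), & \mbox{if } p\geq n^{-1+\frac3{6\ell-4}}(\log n)^C.
\end{cases}$$
For $\ell=2$ the last range is optimal: if $p=n^{-x}$ with $0\leq x\leq1$ fixed, then a.a.s. $\ex(G_{n,p}^{(3)},C_4^{(3)})=pn^{2+o(1)}$ if and only if $x\leq5/8$. Moreover, for all $p\geq n^{-5/3}$ the known upper and lower bounds for $\ex(G_{n,p}^{(3)},C_4^{(3)})$ differ by a factor of at most $n^{1/90+o(1)}$.
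\end{corollary}

\begin{proof}
The first case, and the lower bounds in the other two, come from the deletion and star constructions of~\cite{MY}. The upper bounds in those two cases follow from Theorem~\ref{thm:upper}.

Let $\ell=2$. If $x\leq5/8$, then Theorem~\ref{thm:upper} and (\ref{eq:simple}) give $pn^{2+o(1)}$. If $x>5/8$, then $pn^2$ is exceeded by a power of $n$, by Theorem~\ref{thm:lower} when $x\leq 7/9$ and by (\ref{eq:simple}) when $x>7/9$. Finally, on $[n^{-5/6},n^{-5/8}]$ the ratio of $p^{1/5}n^{3/2}$ to $\max\{n^{4/3},p^{3/11}n^{17/11}\}$ is largest at $p=n^{-7/9}$, where it equals $n^{1/90}$.
\end{proof}

We do not determine the exponent for $n^{-1+\frac1{4\ell-2}}<p<n^{-1+\frac3{6\ell-4}}$. However, as with the theorem of Morris and Saxton for graphs, what is missing is a construction of large girth. Girth is meant in the sense of Berge (see Section~\ref{sec:notation}). The Moore bound says that a $k$-regular $s$-graph of girth greater than $2\ell$, with $k,s\geq3$, has $\Omega((ks)^\ell)$ vertices.

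\begin{theorem}\label{thm:conditional}
Fix $\ell\geq2$ and $1\leq\alpha\leq2$. Suppose that for infinitely many $s$ there is a $k$-regular $s$-graph of girth greater than $2\ell$ with $(ks)^{\ell+o(1)}$ vertices, where $s\leq k=s^{\alpha+o(1)}$. Then along an infinite sequence of $n$, and for some
$$p=n^{-1+\frac{2\alpha-1}{(2\ell-2)(\alpha+1)+2}+o(1)},$$
a.a.s. $\ex(G_{n,p}^{(3)},C_{2\ell}^{(3)})=p^{\frac1{3\ell-1}}n^{1+\frac5{6\ell-2}+o(1)}$.
\end{theorem}

As $\alpha$ runs from $1$ to $2$, these values of $p$ cover exactly the interval left open by Corollary~\ref{cor:main}. So any improvement of Theorem~\ref{thm:upper} by a power of $n$ would improve the Moore bound by a power. We do not know whether the hypothesis of Theorem~\ref{thm:conditional} holds for any $\ell$ and $\alpha$, and Theorem~\ref{thm:lower} does not rely on it.

\section{Notation}\label{sec:notation}

The \emph{shadow} $\partial H$ of a $3$-graph $H$ is the graph of all pairs that lie in an edge of $H$. We put $N_H(uv)=\{w: uvw\in E(H)\}$ and call its size $d_H(uv)$ the \emph{codegree} of $uv$. For a collection $\mathcal F$ of subgraphs of $H$, we write $\Delta_j(\mathcal F)$ for the largest number of members of $\mathcal F$ that contain $j$ given edges.

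A \emph{Berge cycle} of length $k\geq2$ consists of distinct vertices $v_1,\dots,v_k$ and distinct edges $e_1,\dots,e_k$ with $v_i,v_{i+1}\in e_i$, indices modulo $k$. The \emph{girth} of a hypergraph is the least length of a Berge cycle in it. A $j$-\emph{walk} in a graph is a walk with $j$ steps. A closed walk $v_1,\dots,v_k$ is \emph{non-backtracking} if $v_{i-1}\neq v_{i+1}$ for all $i$ modulo $k$.

For a random walk or cycle with indexed vertices, we call the indices \emph{positions}. To \emph{prescribe} a set of positions is to fix in advance the vertex that is to appear at each of them. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ that depends only on $\ell$.

\section{Tools}

\begin{lemma}[Chernoff bound, see~\cite{MU}]\label{lem:chernoff}
Let $X$ be a sum of independent indicator variables. Then $\Prob[X\leq\E X/2]\leq e^{-\E X/8}$, and $\Prob[X\geq R]\leq2^{-R}$ for all $R\geq6\,\E X$.
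\end{lemma}

\begin{lemma}[Efron--Stein inequality, see~\cite{BLM}]\label{lem:ES}
Let $X$ be a function of independent indicator variables with means $p_i$, and suppose that changing one variable changes $X$ by at most $1$. Then ${\rm Var}(X)\leq\sum_ip_i$.
\end{lemma}

\begin{theorem}[\cite{MS}, Theorem 1.5]\label{thm:MS}
For every $\ell\geq2$ there is $k_0$ such that every graph with $n$ vertices and $kn^{1+1/\ell}$ edges, $k\geq k_0$, has a collection $\mathcal F$ of $2\ell$-cycles with
$$|\mathcal F|\gtrsim k^{2\ell}n^2\qquad\mbox{and}\qquad\Delta_j(\mathcal F)\lesssim k^{2\ell-j-\frac{j-1}{\ell-1}}n^{1-\frac1\ell}\quad\mbox{for }1\leq j\leq2\ell-1.$$
\end{theorem}

The next lemma is the case $r=3$ of a lemma of Nie, which builds on work of Balogh, Narayanan and Skokan~\cite{BNS}.

\begin{lemma}[\cite{Nie}, Lemma 2.3]\label{lem:greedy}
Let $\ell\geq2$, and let $n$ and $d$ be sufficiently large. If $H$ is a $3$-graph on $n$ vertices in which every pair of $\partial H$ has codegree at least $d$, then $H$ has a collection $\mathcal F$ of copies of $C_{2\ell}^{(3)}$ with
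$$|\mathcal F|\gtrsim e(H)d^{4\ell-3}\qquad\mbox{and}\qquad\Delta_j(\mathcal F)\lesssim d^{4\ell-2j-1}\quad\mbox{for }1\leq j\leq2\ell-1.$$
\end{lemma}

We use hypergraph containers only through the following statement of Nie and Spiro.

\begin{proposition}[\cite{NS}, Section 2.1]\label{prop:containers}
Let $F$ be an $r$-graph, let $C>0$, and let $M(n)$ and $\tau(n,m)\geq1$ be positive functions with $\tau$ non-increasing in $m$. Suppose that for large $n$, every $r$-graph with $n$ vertices and $m\geq M(n)$ edges has a nonempty collection $\mathcal F$ of copies of $F$ with
\begin{equation}\label{eq:balanced}
\Delta_j(\mathcal F)\leq(\log n)^C\,\frac{|\mathcal F|}{m}\left(\frac{\tau(n,m)}{m}\right)^{j-1}\qquad\mbox{for }1\leq j\leq e(F).
\end{equation}
Then there is $C'$ such that whenever $m\geq M(n)$ and $pm\to\infty$, a.a.s.
$$\ex(G_{n,p}^{(r)},F)\leq\max\{C'pm,\ \tau(n,m)(\log n)^{C'}\}.$$
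\end{proposition}

\section{Proofs}

Theorem~\ref{thm:upper} follows from a balanced supersaturation result, Theorem~\ref{thm:supersat} below. Earlier proofs obtain linear cycles in two ways. One extends $2\ell$-cycles of the shadow~\cite{MY}, and the other grows a cycle from a single edge when the codegrees are large~\cite{BNS,Nie}. We add a third. If the shadow has no well-spread family of $2\ell$-cycles, we show that it has unexpectedly many $(2\ell-2)$-cycles. We lengthen these by replacing each of two opposite edges by the other two sides of a triangle.

The following lemma gives this dichotomy. The use of minimal heavy paths in its proof is in the spirit of~\cite{CJL}, and closing a cycle by moving back and forth between two distance layers is the method of~\cite{FaS,MS}.

\begin{lemma}\label{lem:dichotomy}
For every $\ell\geq3$ there is a constant $A\geq 2$ such that the following holds. Suppose that
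$$1\leq\kappa\leq D,\qquad A\kappa\leq t,\qquad\kappa t\leq D^{\ell-1},$$
and let $G$ be a graph with at most $\kappa D^\ell t$ vertices and minimum degree at least $Dt$. Then one of the following holds.
\begin{itemize}
\item[(a)] There is a random $2\ell$-cycle $C$ in $G$ with $\Prob[\sigma\subseteq E(C)]\lesssim t^{1-|\sigma|}/e(G)$ for every nonempty $\sigma\subseteq E(G)$.
\item[(b)] There is a random $(2\ell-2)$-cycle $C$ in $G$, made of two paths $P,P'$ of length $\ell-1$ with the same first vertex and the same last vertex, with the following property. Let $T$ be a set of positions that contains two consecutive positions of $Q\in\{P,P'\}$, and let $a$ be the number of positions of $T$ on $Q$. Then every prescription of $T$ is met with probability $\lesssim\kappa D^{2-a}t^{2-|T|}/e(G)$. If $a=|T|$, the factor $\kappa$ can be omitted.
\end{itemize}
\end{lemma}

\begin{proof}
Give a $j$-walk $P=(v_0,\dots,v_j)$ the probability
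$$\pi(P)=\frac1{2e(G)}\prod_{i=1}^{j-1}\frac1{d_G(v_i)}.$$
This is the law of the stationary simple random walk. Each of its steps is a uniformly random oriented edge, and from there the walk continues in both directions by choosing uniformly among at least $Dt$ neighbours. Hence:
\begin{itemize}
\item[(P1)] If $T$ contains two consecutive positions, then a $\pi$-random walk meets a prescription of $T$ with probability at most $(Dt)^{2-|T|}/e(G)$. Also, any two given positions hold the same vertex with probability at most $1/(Dt)$.
\end{itemize}

Let $\beta(P)$ be the conditional probability of $P$ given its first and last vertices. Put $\theta_{\ell-1}=\theta_\ell=2\kappa$, and $\theta_j=1$ for $1\leq j\leq\ell-2$. A $j$-walk $P$ is \emph{heavy} if $j\geq2$ and $\beta(P)\leq\theta_jt^{1-j}$. It is \emph{critical} if it is heavy and none of its proper subwalks is heavy.

Let $(w_0,\dots,w_\ell)$ be a $\pi$-random $\ell$-walk. Given $w_0$, each possible walk has probability at most $(Dt)^{-\ell}$. With probability at least $1/2$, the vertex $w_\ell$ is one whose conditional probability given $w_0$ is at least $1/(2|V(G)|)$. In that case the walk has
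$$\beta\leq2|V(G)|(Dt)^{-\ell}\leq2\kappa t^{1-\ell},$$
so it is heavy and contains a critical subwalk. There are at most $\ell^2$ places for this subwalk. By stationarity there is therefore a $j$ with $2\leq j\leq\ell$ such that the set $\mathcal P$ of critical $j$-walks has $\pi(\mathcal P)\geq c:=1/(2\ell^2)$. Fix this $j$.

\begin{itemize}
\item[(P2)] Let $I\subseteq\{1,\dots,j-1\}$ be nonempty. Given its first and last vertices, a $\pi$-random $j$-walk is critical and meets a prescription of $I$ with probability at most $\theta_jt^{-|I|}$. If $j=\ell$ and $I$ is $\{1\}$ or $\{\ell-1\}$, this probability is at most $1/t$.
\end{itemize}
To see this, note that two given vertices are joined by at most $t^{g-1}/\theta_g$ non-heavy $g$-walks. The positions in $I$ cut a critical walk into non-heavy walks, whose lengths $g_i$ satisfy $\sum(g_i-1)=j-1-|I|$. So at most $t^{j-1-|I|}/\prod\theta_{g_i}$ critical walks meet the prescription, and each has conditional probability at most $\theta_jt^{1-j}$. In the special case, one of the $g_i$ equals $\ell-1$, and $\theta_{\ell-1}$ cancels $\theta_\ell$.

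We now build a closed walk. Let $h=\ell-j$ if $j\leq\ell-2$, and let $h=0$ otherwise. Thus $\theta_j=1$ whenever $h\geq1$. Define $j$-walks $P_0,\dots,P_{2h+1}$ as follows.
\begin{itemize}
\item $P_0$ has law $\pi$.
\item $P_{2i+1}$ is drawn from $\pi$ conditioned on having the same first and last vertices as $P_{2i}$.
\item $P_{2i+2}$ is drawn from $\pi$ conditioned on having the same first and second-to-last vertices as $P_{2i+1}$.
\end{itemize}
This is a Markov chain in which every $P_i$ has law $\pi$, and its law is unchanged when the order of the $P_i$ is reversed. All the $P_i$ start at one vertex $x$. Let $y_i$ be the last vertex of $P_{2i}$ and $P_{2i+1}$, and let $z_i$ be the second-to-last vertex of $P_{2i-1}$ and $P_{2i}$. Let $C$ be the closed walk that follows $P_0$ from $x$ to $y_0$, continues through $z_1,y_1,\dots,z_h,y_h$, and returns to $x$ along $P_{2h+1}$. Its length is $2\ell-2$ if $j=\ell-1$, and $2\ell$ otherwise.

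Let $\mathcal E$ be the event that all the $P_i$ are critical. The two kinds of conditioning define two partitions of the set of $j$-walks. Starting from $\mathcal P$, repeatedly remove all remaining walks from a class of either partition in which they have positive relative measure less than $c/4$. This removes measure at most $c/2$. The chain starts in what is left with probability at least $c/2$, and it stays there with probability at least $c/4$ at each step. So $\Prob[\mathcal E]\geq(c/4)^{2\ell}$.

Expose the $P_i$ in order. By (P2) and the minimum degree of $G$ we have:
\begin{itemize}
\item[(P3)] Conditionally on the earlier walks, $P_{2i-1}$ is critical and has a prescribed $z_i$ with probability at most $1/t$, and $P_{2i}$ has a prescribed $y_i$ with probability at most $1/(Dt)$, for $1\leq i\leq h$. The walk $P_{2h+1}$ is critical and meets a prescription of a set $I$ of interior positions with probability at most $\theta_jt^{-|I|}$.
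\end{itemize}
In particular, the probability that $\mathcal E$ holds and two given positions of $C$ hold the same vertex is at most $2\kappa/t$. Here we use (P1) if both positions are on $P_0$ or both are on $P_{2h+1}$, and otherwise we apply (P3) to the position exposed later. Hence, for large $A$, the event that $\mathcal E$ holds and $C$ is a cycle has probability at least $\frac12(c/4)^{2\ell}$. Our random cycle is $C$ conditioned on this event.

It remains to bound $\Phi(T)$, the maximum probability that $\mathcal E$ holds and $C$ meets a prescription of $T$. Suppose that $T$ contains two consecutive positions of $P_0$, and has $a$ positions on $P_0$ in all. Then (P1) and (P3) give
\begin{equation}\label{eq:Phi}
\Phi(T)\leq\theta_jD^{2-a}t^{2-|T|}/e(G),
\end{equation}
and $\theta_j$ can be omitted if $a=|T|$. By reversibility the same holds for $P_{2h+1}$. If $j=\ell-1$, this proves (b).

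From now on let $j\neq\ell-1$, so that $j+h=\ell$. We prove (a). There are $O(1)$ ways to place the edges of $\sigma$, with orientations, on $C$. Fix one, and let $T$ be the set of positions covered. We must show that $\Phi(T)\lesssim t^{1-|\sigma|}/e(G)$. If $\sigma$ is the whole cycle, then $a=j+1$, and each of $y_1,\dots,y_h$ contributes a further factor $1/D$ to (\ref{eq:Phi}). Thus
$$\Phi(T)\leq2\kappa D^{1-\ell}t^{2-2\ell}/e(G)\leq2t^{1-2\ell}/e(G).$$
So we may assume that $|T|\geq|\sigma|+1$.

Suppose first that $j\leq\ell-2$, so $\theta_j=1$. If $\sigma$ has an edge on $P_0$ or $P_{2h+1}$, then (\ref{eq:Phi}) suffices. Otherwise $T$ avoids the position of $x$, and some edge of $\sigma$ is the last edge of a walk $P_i$ with $1\leq i\leq2h$. Expose $P_i$ first; it has the prescribed last edge with probability at most $1/e(G)$. Then run the chain from $P_i$ in both directions. By (P3) and reversibility, each further position of $T$ contributes a factor of at most $1/t$. So $\Phi(T)\leq t^{2-|T|}/e(G)$, as required.

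Finally suppose that $j=\ell$, so that $C=P_0\cup P_1$ and $\theta_j=2\kappa$. If $|T|\geq|\sigma|+2$, then (\ref{eq:Phi}) suffices because $\kappa\leq t$. If $\sigma$ has two edges on $P_0$ or two edges on $P_1$, then we may take $a\geq3$, and (\ref{eq:Phi}) suffices because $\kappa\leq D$. If $|\sigma|=1$, then (P1) suffices. In the only remaining case, $\sigma$ consists of the first edges of $P_0$ and $P_1$, or of their last edges. Then (P1) and the last part of (P2) give $\Phi(T)\leq1/(t\,e(G))$.
\end{proof}

\begin{theorem}\label{thm:supersat}
For every $\ell\geq2$ there are $K_0$ and $C$ such that for large $n$, every $3$-graph $H$ with $n$ vertices and $m\geq K_0n^2$ edges has a nonempty collection $\mathcal F$ of copies of $C_{2\ell}^{(3)}$ that satisfies (\ref{eq:balanced}) with
$$\tau(n,m)=n\cdot\max\left\{n^{\frac1{2\ell-1}},\ \left(n^{7/2}/m\right)^{\frac1{3\ell-2}}\right\}.$$
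\end{theorem}

\begin{proof}
Let $K_0$ be an integer that is large in terms of $\ell$, and put $m_0=m/(8\log_2n)$.

\begin{claim}\label{claim:regular}
There are an integer $d\geq K_0$, a $3$-graph $H'\subseteq H$ with $e(H')\geq m_0$, and a graph $G\subseteq\partial H'$, such that every pair of $\partial H'$ has codegree at least $d$ in $H'$, while $G$ has at least $m_0/d$ edges and minimum degree at least $m_0/(dn)$.
\end{claim}

\begin{proof}
Let $H_d$ be the largest subgraph of $H$ in which every codegree is $0$ or at least $d$. It is obtained from any $H''$ with $H_d\subseteq H''\subseteq H$ by repeatedly deleting all edges through a pair of codegree less than $d$. So $e(H'')-e(H_d)\leq d\,e(\partial H'')$. In particular $e(H_{K_0})\geq m/2$.

Since $H_d$ is empty for $d\geq n$, some $d=2^iK_0$ has $e(H_d)-e(H_{2d})\geq m/(2\log_2n)=4m_0$. Put $H'=H_d$. Then $e(\partial H')\geq2m_0/d$. We obtain $G$ from $\partial H'$ by repeatedly deleting vertices of degree less than $m_0/(dn)$.
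\end{proof}

Define
$$D=\max\left\{n^{\frac1{2\ell-1}},\ (n^{7/2}/m_0)^{\frac1{3\ell-2}}\right\},\qquad\rho=\frac{Dn}{m_0},\qquad t=\frac1{\rho d},\qquad s=\frac dt,\qquad\kappa=\frac n{D^\ell t}.$$
Then $d=st$ and $\rho=1/(st^2)$, and $G$ has at least $nDt$ edges and minimum degree at least $Dt$. We have $n^{\frac1{2\ell-1}}\leq D\leq n^{\frac3{6\ell-4}+o(1)}$ and $\kappa t=n/D^\ell$. So for large $n$ we have $\rho\leq1$ and
\begin{equation}\label{eq:range}
\max\{D^{\ell-2},\,n^{1/5}\}\leq\kappa t\leq D^{\ell-1}.
\end{equation}
The definition of $D$ also gives $st^2=m_0/(Dn)\geq n^{5/2}D^{1-3\ell}$. Squaring and substituting $n=\kappa D^\ell t$, we get the first inequality below, and the second then follows from (\ref{eq:range}):
\begin{equation}\label{eq:key}
s^2D^{\ell-2}\geq\kappa^5t,\qquad s\geq\kappa^2.
\end{equation}

Call a random copy $F$ of $C_{2\ell}^{(3)}$ in $H$ \emph{spread} if
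$$\Prob[\sigma\subseteq E(F)]\lesssim\rho^{|\sigma|-1}/m_0\qquad\mbox{for every nonempty }\sigma\subseteq E(H).$$

\begin{claim}\label{claim:extend}
If $G$ satisfies conclusion (a) of Lemma~\ref{lem:dichotomy}, then there is a spread copy.
\end{claim}

\begin{proof}
Add to each edge $uv$ of the random cycle a uniformly random vertex of $N_{H'}(uv)$. As $d\geq K_0$, all $4\ell$ vertices are distinct with probability at least $1/2$, and we condition on this. Given a set $\sigma$ of triples, there are $O(1)$ ways to choose the pair of each triple that lies on the cycle. Hence
$$\Prob[\sigma\subseteq E(F)]\lesssim\frac{t^{1-|\sigma|}d^{-|\sigma|}}{e(G)}\leq\frac{(dt)^{1-|\sigma|}}{m_0}=\frac{\rho^{|\sigma|-1}}{m_0}.\qedhere$$
\end{proof}

\begin{claim}\label{claim:subdivide}
If $\ell\geq3$, $1\leq\kappa\leq t$, and $G$ satisfies conclusion (b) of Lemma~\ref{lem:dichotomy}, then there is a spread copy.
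\end{claim}

\begin{proof}
Let $C=P\cup P'$ be the random cycle. Call the first edge of $P$ and the last edge of $P'$ \emph{special}. For each special edge $uv$, choose a uniformly random \emph{apex} $w\in N_{H'}(uv)$ and replace $uv$ by its two \emph{halves} $uw$ and $wv$. This gives a closed walk $C^+$ of length $2\ell$ in $\partial H'$. Now add to each edge of $C^+$ a uniformly random \emph{pendant} vertex from its neighbourhood in $H'$. With probability at least $1/2$ all $4\ell$ vertices are distinct, and they then form a copy of $C_{2\ell}^{(3)}$. We condition on this event, which at most doubles the probabilities computed below.

Given $\sigma$, fix one of the $O(1)$ ways to place its triples in the copy. They occupy a set $S$ of $|\sigma|$ edges of $C^+$. Suppose that $S$ covers $J$ vertices of $C^+$, of which $b$ are apexes, and let $T$ be the set of the other $J-b$ positions. Given $C$, each prescribed apex and each prescribed pendant vertex contributes a factor of at most $1/d$.

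Suppose first that $T$ contains two consecutive positions of $C$. By (b), the probability of our placement is
\begin{equation}\label{eq:place}
\lesssim\frac{\kappa D^{2-a}t^{2-(J-b)}d^{-b-|\sigma|}}{e(G)}\leq\kappa D^{2-a}s^{-b}t^{|\sigma|+1-J}\cdot\frac{\rho^{|\sigma|-1}}{m_0},
\end{equation}
where $a\geq2$. If $S$ is all of $C^+$, then $a=\ell$, $b=2$ and $J=|\sigma|$. The first factor on the right is then $\kappa tD^{2-\ell}s^{-2}$, which is at most $1$ by (\ref{eq:key}).

Otherwise $J\geq|\sigma|+1$. The first factor is at most $1$ if $b\geq1$, because $s\geq\kappa$. It is also at most $1$ if $J\geq|\sigma|+2$, because $t\geq\kappa$. In the remaining case $S$ is a path in $C$ that avoids both special edges. Such a path lies within $P$ or within $P'$, so the factor $\kappa$ can be omitted from (\ref{eq:place}).

Now suppose that $T$ does not contain two consecutive positions of $C$. Then $S$ consists of one half of one special edge, or of one half of each. Consider one of these halves, prescribed to be $uw$ with apex $w$, together with its pendant vertex. The other end $v$ of the special edge must lie in $N_{H'}(uw)$. By (b), each choice of $v$ gives the special edge with probability $\lesssim1/e(G)$. So this triple is in place with probability
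$$\lesssim d_{H'}(uw)\cdot\frac1{e(G)}\cdot\frac1d\cdot\frac1{d_{H'}(uw)}\leq\frac1{m_0}.$$
If there is a second triple, its apex and pendant vertex contribute a further factor $d^{-2}=\rho/s\leq\rho$.
\end{proof}

We now show that there is always a spread copy.

\medskip\noindent\emph{Case 1: $\kappa\leq1$.} Regard $G$ as a graph on $n$ vertices and write $e(G)=kn^{1+1/\ell}$. Then $k^\ell\geq(Dt)^\ell/n\geq t^{\ell-1}$, and $t\geq n^{1/5}$ by (\ref{eq:range}). So Theorem~\ref{thm:MS} applies. Let $C$ be a uniformly random member of the resulting collection. For $|\sigma|=j<2\ell$ we have
$$\Prob[\sigma\subseteq E(C)]\lesssim k^{-\frac{\ell(j-1)}{\ell-1}}/e(G)\leq t^{1-j}/e(G).$$
The same bound holds for $j=2\ell$, since $k^{2\ell}n^2/e(G)\geq(Dt)^{2\ell-1}/n\geq t^{2\ell-1}$. Thus Claim~\ref{claim:extend} applies.

\medskip\noindent\emph{Case 2: $\kappa>1$ and $s^{2\ell-2}\geq t$.} Apply Lemma~\ref{lem:greedy} to $H'$, and let $F$ be a uniformly random member of the resulting collection. A set of $j<2\ell$ edges lies in $F$ with probability $\lesssim d^{-2(j-1)}/m_0$, and $d^{-2}=\rho/s\leq\rho$ by (\ref{eq:key}). A set of $2\ell$ edges lies in $F$ with probability $\lesssim d^{3-4\ell}/m_0$, and $d^{3-4\ell}=ts^{2-2\ell}\rho^{2\ell-1}\leq\rho^{2\ell-1}$. So $F$ is spread.

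\medskip\noindent\emph{Case 3: $\kappa>1$ and $s^{2\ell-2}<t$.} The first inequality in (\ref{eq:key}) shows that $\ell\geq3$. By (\ref{eq:key}) and (\ref{eq:range}),
$$\kappa^{4\ell-4}\leq s^{2\ell-2}<t\leq D^{\ell-1}.$$
Hence $\kappa\leq D$ and $\kappa\leq t^{1/8}$, and so $t/\kappa\geq(\kappa t)^{1/2}\geq n^{1/10}$. Lemma~\ref{lem:dichotomy} therefore applies to $G$, and Claim~\ref{claim:extend} or Claim~\ref{claim:subdivide} gives a spread copy.

\medskip
Finally, let $F$ be a spread copy, and let $A_0$ be the implied constant. Put $\Lambda=m_0\rho^{1-2\ell}/A_0$. Place each copy $F_0$ in $\mathcal F$ independently with probability $\Lambda\,\Prob[F=F_0]$, which is at most $1$. Then $\E|\mathcal F|=\Lambda$, and the expected number of members of $\mathcal F$ containing $j$ given edges is at most $\rho^{j-2\ell}$. There are at most $n^{6\ell}$ sets of at most $2\ell$ edges. So by Lemma~\ref{lem:chernoff}, with positive probability $|\mathcal F|\geq\Lambda/2$ and
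$$\Delta_j(\mathcal F)\leq7\ell\rho^{j-2\ell}\log_2n\lesssim\frac{|\mathcal F|\log n}{m_0}\,\rho^{j-1}\qquad\mbox{for }1\leq j\leq2\ell.$$
Since $m_0=m/(8\log_2n)$ and $\rho\leq(8\log_2n)^2\tau(n,m)/m$, this gives (\ref{eq:balanced}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The claimed bound is constant for $p\leq n^{-1+\frac1{4\ell-2}}$. By monotonicity we may therefore assume that $p\geq n^{-1+\frac1{4\ell-2}}$. Theorem~\ref{thm:supersat} allows us to apply Proposition~\ref{prop:containers} with $M(n)=K_0n^2$. Take $m=\max\{m^*,K_0n^2\}$, where $m^*$ is defined by
$$pm^*=p^{\frac1{3\ell-1}}n^{1+\frac5{6\ell-2}}.$$
A direct calculation shows that $n(n^{7/2}/m^*)^{\frac1{3\ell-2}}=pm^*$. Hence $\tau(n,m)\leq\max\{n^{1+\frac1{2\ell-1}},pm^*\}$, which gives the first statement. For the second, take $m=K_0n^2$ and note that $\tau(n,m)\leq n^{1+\frac3{6\ell-4}}$.
\end{proof}

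\subsection{Lower bounds}

Blow-ups of graphs and hypergraphs of large girth have been used for lower bounds in~\cite{MS,MY,SV}. For $C_4^{(3)}$ they give about $p^{1/4}n^{3/2}$ edges, which never beats (\ref{eq:simple}). We instead blow up a $3$-graph with large codegrees. It contains many short cycles, but few enough of them survive in the random subgraph that they can be deleted.

\begin{lemma}\label{lem:blowup}
Let $\ell\geq2$ and $A,D,s\geq1$, and let $t$ be a positive integer. Let $B$ be a $3$-graph on $N$ vertices such that
\begin{itemize}
\item[(i)] $\partial B$ has maximum degree at most $D$, and all codegrees of $B$ are at most $s$;
\item[(ii)] $e(B)\geq NDs/A$;
\item[(iii)] $\partial B$ has at most $ANDt$ non-backtracking closed walks of length $2\ell$.
\end{itemize}
If $n\geq Nt$ and $p\geq1/(st^2)$, then $\ex(G_{n,p}^{(3)},C_{2\ell}^{(3)})\geq NDt/(16A^2)$ with probability at least $1-256A^4/(NDt)$.
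\end{lemma}

\begin{proof}
Form $B(t)\subseteq K_n^{(3)}$ by replacing each vertex of $B$ with a class of $t$ \emph{twins} and each edge with the corresponding $t^3$ triples. Put $\eps=1/(4A)$. Let $G$ contain each edge of $B(t)$ independently with probability $p'=\eps/(st^2)$. Since $p'\leq p$, it suffices to bound $X=\ex(G,C_{2\ell}^{(3)})$ from below. By (ii), $\E[e(G)]\geq\eps NDt/A$. By (i), every pair lies in at most $st$ edges of $B(t)$, and $st\cdot p'=\eps/t$.

A \emph{fork} is a pair of distinct edges that contain $uv$ and $u'v$ respectively, where $u$ and $u'$ are distinct twins. There are at most $Nt\cdot Dt\cdot t$ choices for $(v,u,u')$. So the expected number of forks in $G$ is at most $NDt^3(\eps/t)^2=\eps^2NDt$.

The vertices of degree two in a copy of $C_{2\ell}^{(3)}$ in $B(t)$ project to a closed walk of length $2\ell$ in $\partial B$. If this walk backtracks, then the copy contains a fork. By (iii), the expected number of all other copies in $G$ is at most
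$$ANDt\cdot t^{2\ell}\cdot(\eps/t)^{2\ell}=A\eps^{2\ell}NDt.$$
Deleting an edge from each fork and from each of these copies shows that
$$\E X\geq\left(\eps/A-\eps^2-A\eps^{2\ell}\right)NDt\geq NDt/(8A^2).$$
By Lemma~\ref{lem:ES}, ${\rm Var}(X)\leq e(B)t^3p'\leq NDt$. Chebyshev's inequality completes the proof.
\end{proof}

To construct $B$ we use vectors any four of which are independent, or equivalently a linear code of distance five. Such codes are a known source of hypergraphs with few short cycles; see~\cite{HTT}. The affine lines in the directions of these vectors form a hypergraph whose only Berge $4$-cycles are parallelograms. There are too many parallelograms for our purposes. The point of the next proof is that they can all be avoided at the cost of a constant factor, by making the part containing each vertex depend on the length of the step that reaches it.

\begin{lemma}\label{lem:base}
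Let $q\geq11$ be a prime, and let $\mathcal V\subseteq\F_q^\nu$ be a set of $k\geq4$ vectors, any four of which are linearly independent. Let $t\geq q^2$ be an integer. Then there is a $3$-graph $B$ that satisfies (i)--(iii) of Lemma~\ref{lem:blowup} with
$$\ell=2,\qquad N=3q^\nu,\qquad D=kq,\qquad s=q,\qquad A=1500.$$
\end{lemma}

\begin{proof}
Put $h=\lfloor q/11\rfloor\geq q/22$. Define the following subsets of $\F_q$:
$$\Lambda_{12}=\{h+1,\dots,2h\},\qquad\Lambda_{23}=\{2h+1,\dots,3h\},\qquad\Lambda_{13}=\{3h+1,\dots,5h\},$$
and $\Lambda_{ji}=-\Lambda_{ij}$. These six sets are pairwise disjoint and avoid $0$, and $\Lambda_{12}+\Lambda_{23}\subseteq\Lambda_{13}$. Let $B$ have vertex set $\F_q^\nu\times\{1,2,3\}$ and edges
$$\{(x,1),\ (x+\lambda v,2),\ (x+(\lambda+\mu)v,3)\},\qquad x\in\F_q^\nu,\ \ v\in\mathcal V,\ \ \lambda\in\Lambda_{12},\ \ \mu\in\Lambda_{23}.$$
Then $e(B)=q^\nu kh^2\geq NDs/1500$. If $(x,i)$ and $(y,j)$ are adjacent in $\partial B$, then $i\neq j$ and $y-x=\lambda v$ for a unique $v\in\mathcal V$ and a unique $\lambda\in\Lambda_{ij}$. So $\partial B$ has maximum degree at most $3hk\leq D$, and all codegrees are at most $h\leq s$. This proves (i) and (ii).

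Let $(x_1,i_1),\dots,(x_4,i_4)$ be a non-backtracking closed walk in $\partial B$. Write $x_{j+1}-x_j=\lambda_jv_j$ with $\lambda_j\in\Lambda_{i_ji_{j+1}}$, indices modulo $4$. Then $\sum_j\lambda_jv_j=0$. By independence, for each $v\in\mathcal V$ the coefficients $\lambda_j$ with $v_j=v$ sum to zero. No $\lambda_j$ is zero. So either all the $v_j$ are equal, or the four steps form two pairs, each with equal vectors and opposite coefficients. We rule out the second possibility.
\begin{itemize}
\item Suppose that $v_{j+1}=v_j$ and $\lambda_{j+1}=-\lambda_j$ for some $j$. Then $x_{j+2}=x_j$. Also $\lambda_{j+1}$ lies in both $\Lambda_{i_{j+1}i_{j+2}}$ and $\Lambda_{i_{j+1}i_j}$, so $i_{j+2}=i_j$. Thus the walk backtracks.
\item Suppose that $\lambda_3=-\lambda_1$. Then $\lambda_3$ lies in both $\Lambda_{i_3i_4}$ and $\Lambda_{i_2i_1}$, so $i_3=i_2$. This is impossible, since $(x_2,i_2)$ and $(x_3,i_3)$ are adjacent.
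\end{itemize}
Hence all the $v_j$ are equal. The walk is then determined by its first vertex, by $v_1$, and by $\lambda_1,\lambda_2,\lambda_3$. So there are at most $Nkq^3=NDq^2\leq NDt$ such walks, which proves (iii).
\end{proof}

Counting the sums of two multiples of members of $\mathcal V$ shows that $k=O(q^{\nu/2-1})$. We need a set that attains this bound for $\nu=6$. We claim no novelty for the next lemma. The set in its proof consists of the rational points of a quintic del Pezzo surface of Picard rank one (see~\cite{dP}), the alternating forms are those of Delsarte and Goethals~\cite{DG}, and to the best of our knowledge constructions of this kind go back to Cooperstein~\cite{Coop}. See~\cite{Pavese} for more on such sets. We include a short proof.

\begin{lemma}\label{lem:code}
For every prime power $q$ there are $q^2+1$ vectors in $\F_q^6$, any four of which are linearly independent.
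\end{lemma}

\begin{proof}
Regard $L=\F_{q^5}$ as a $5$-dimensional space over $\F_q$. Define an $\F_q$-linear map $\phi:\bigwedge^2L\to L$ by $\phi(u\wedge v)=uv^q-u^qv$. For $u\neq0$, the map $v\mapsto\phi(u\wedge v)$ has kernel $\F_qu$.

We first show that $\phi(\bigwedge^2Z)=L$ for every $4$-dimensional subspace $Z\subset L$. If not, then for some $c\in L^*$ the alternating form
$$(u,v)\mapsto\Tr\big(c\,\phi(u\wedge v)\big)=\Tr\big(v^q(cu-c^qu^{q^2})\big)$$
vanishes on $Z\times Z$, where $\Tr$ is the trace from $L$ to $\F_q$. Such a form has rank at most $2$. But its radical consists of the solutions of $cu=c^qu^{q^2}$, and the ratio of two nonzero solutions lies in $\F_{q^2}\cap L=\F_q$. So the radical has dimension at most $1$, a contradiction.

Put $V=\phi^{-1}(\F_q)$. By what we have just shown,
\begin{equation}\label{eq:dims}
\dim V=10-4=6\qquad\mbox{and}\qquad\dim\Big(V\cap{\textstyle\bigwedge^2}Z\Big)=6-4=2\quad\mbox{whenever }\dim Z=4.
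\end{equation}
Let $\mathcal U$ be the set of $2$-dimensional subspaces $U\subset L$ with $\bigwedge^2U\subseteq V$. For $U\in\mathcal U$, choose a nonzero $\omega_U\in\bigwedge^2U$. These are our vectors.

To count them, write an ordered basis of a $2$-dimensional subspace as $(u,uw)$, with $u\in L^*$ and $w\in L\setminus\F_q$. Then $\phi(u\wedge uw)=u^{q+1}(w^q-w)$. As $q+1$ is coprime to $(q^5-1)/(q-1)$, the map $u\mapsto u^{q+1}$ permutes $L^*/\F_q^*$. So for each $w$, exactly $q-1$ values of $u$ give a member of $\mathcal U$. Therefore
$$|\mathcal U|=\frac{(q^5-q)(q-1)}{(q^2-1)(q^2-q)}=q^2+1.$$

Distinct $U_1,U_2\in\mathcal U$ meet trivially. Indeed, if $0\neq u\in U_1\cap U_2$, then $v\mapsto\phi(u\wedge v)$ maps the $3$-dimensional space $U_1+U_2$ into $\F_q$, although its kernel has dimension $1$. It follows that if $a_1a_2\neq0$, then $\omega=a_1\omega_{U_1}+a_2\omega_{U_2}$ has rank $4$, and $Z=U_1\oplus U_2$ is the only $4$-dimensional subspace with $\omega\in\bigwedge^2Z$. In particular $\omega$ is neither zero nor decomposable, so any three of our vectors are independent.

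Suppose that $\omega=a_3\omega_{U_3}+a_4\omega_{U_4}$ for two further members $U_3,U_4$ of $\mathcal U$, where $a_3a_4\neq0$. Then $U_3\oplus U_4=Z$. So $V\cap\bigwedge^2Z$ contains the independent vectors $\omega_{U_1},\omega_{U_2},\omega_{U_3}$, contrary to (\ref{eq:dims}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Q=(pn^2)^{1/11}$, which tends to infinity. The assumption $p\leq n^{-5/8}$ says that $n\geq Q^8$. By Bertrand's postulate there is a prime $q$ with $Q/4\leq q\leq Q/2$. Put $t=\lfloor n/(3q^6)\rfloor$. Then
$$t\geq20n/Q^6\geq q^2\qquad\mbox{and}\qquad qt^2\geq100n^2/Q^{11}\geq1/p.$$
Lemmas~\ref{lem:code} and~\ref{lem:base} give a $3$-graph $B$ with $N=3q^6$, $D=q(q^2+1)$ and $s=q$. We have $n\geq Nt$ and $p\geq1/(st^2)$. So by Lemma~\ref{lem:blowup}, a.a.s.
$$\ex(G_{n,p}^{(3)},C_4^{(3)})=\Omega(NDt)=\Omega(nQ^3)=\Omega\left(p^{3/11}n^{17/11}\right).\qedhere$$
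\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conditional}]
Let $J$ be one of the given $s$-graphs, with $N$ vertices and $s\geq3$. Call its edges \emph{blocks}, and let $B$ consist of all triples that lie in a block. Put $D=ks$ and $t=D^{\ell-2}s^2$. Two blocks share at most one vertex. So (i) of Lemma~\ref{lem:blowup} holds, and $e(B)=\frac{Nk}s\binom s3\geq NDs/27$.

To check (iii), take a non-backtracking closed walk of length $2\ell$ in $\partial B$. Inserting the block of each step turns it into a closed walk of length $4\ell$ in the vertex--block incidence graph of $J$. This graph has no cycle of length at most $4\ell$. So the walk spans a tree $\mathcal T$ and uses each edge of $\mathcal T$ at least twice, whence $e(\mathcal T)\leq2\ell$.

Each block in $\mathcal T$ has degree at least $2$. If all of them had degree exactly $2$, the original walk would lie in a tree of $\partial B$ and would backtrack. So $\mathcal T$ has $b\leq\ell-1$ blocks, and it has at most $2\ell-b+1$ other vertices. There are $O(1)$ choices for the shape of $\mathcal T$ and the walk on it. Since $s^2\leq D$, each shape has at most
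$$Nk^bs^{2\ell-b}=ND^bs^{2\ell-2b}\leq ND^{\ell-1}s^2=NDt$$
embeddings. This proves (iii), with $A$ depending only on $\ell$.

Now take $n=Nt$ and $p=1/(st^2)$. By Lemma~\ref{lem:blowup}, a.a.s. $\ex(G_{n,p}^{(3)},C_{2\ell}^{(3)})=\Omega(nD)$. Since $n=D^{2\ell-2+o(1)}s^2$ and $p=D^{4-2\ell}s^{-5}$, we have $n^5p^2=D^{6\ell-2+o(1)}$. Therefore
$$nD=p^{\frac1{3\ell-1}}n^{1+\frac5{6\ell-2}+o(1)}.$$
Finally, $pn=s^{2\alpha-1+o(1)}$ and $n=s^{(2\ell-2)(\alpha+1)+2+o(1)}$, so $p$ is as stated. For this $p$, the matching upper bound is Theorem~\ref{thm:upper}.
\end{proof}

\section{Concluding remarks}

The main question that remains is whether the middle term of Theorem~\ref{thm:upper} is attained throughout its range. For $\ell=2$ it is attained at both ends, $p=n^{-5/6}$ and $p=n^{-5/8}$. For $\ell\geq3$ we have no unconditional lower bound better than (\ref{eq:simple}).

\medskip\noindent\textbf{Codes of distance five.} Let $k$ be the size of the largest set of points in $PG(4,q)$ with no four coplanar, where $q$ is prime. The counting bound is $k=O(q^{3/2})$; see~\cite{Pavese}. Apply Lemmas~\ref{lem:base} and~\ref{lem:blowup} with $\nu=5$, $t=q^2$, $n=3q^7$ and $p=q^{-5}$. They give a $C_4^{(3)}$-free subgraph of $G_{n,p}^{(3)}$ with $\Omega(kq^8)$ edges, while $p^{1/5}n^{3/2}=\Theta(q^{19/2})$. So a set with $q^{3/2-o(1)}$ points would show that Theorem~\ref{thm:upper} is sharp at $p=\Theta(n^{-5/7})$. Conversely, a power improvement of Theorem~\ref{thm:upper} at this value of $p$ would give $k\leq q^{3/2-\eta}$ for some $\eta>0$.

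\medskip\noindent\textbf{Subgraphs of girth five.} The subgraph in Theorem~\ref{thm:lower} can be taken to have girth at least five. The count of copies of $C_4^{(3)}$ in the proof of Lemma~\ref{lem:blowup} applies to all Berge $4$-cycles. The expected number of Berge $2$-cycles in $G$ is at most $NDt^2(\eps/t)^2\leq ND$. In every triangle of the graph $\partial B$ of Lemma~\ref{lem:base}, the three steps use the same vector of $\mathcal V$, so the expected number of Berge $3$-cycles is $O(NDq)$. Both numbers are $o(NDt)$.

Together with Theorem~\ref{thm:nie}, this shows that at $p=n^{-5/8}$ the largest subgraph of $G_{n,p}^{(3)}$ of girth at least five a.a.s. has $n^{11/8+o(1)}$ edges. Spiro and Verstra\"ete~\cite{SV} conjectured that there is a constant $\gamma$ such that this subgraph has $\max\{n^{4/3},\,p^{1/(2\gamma)}n^{3/2}\}\,n^{o(1)}$ edges for all $p\geq n^{-5/3}$. It follows that the only possible value is $\gamma=5/2$.

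\end{document}
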